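\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\mypara}[1]{\smallskip\noindent{\textbf{\sffamily #1} \ }}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\td}{{\sf td}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\val}{{\rm val}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\CTD}{{\sc Connected $\eta$-Treedepth Deletion}}
\newcommand{\CVC}{{\sc Connected Vertex Cover}}
\newcommand{\nka}{${\sf NP \subseteq coNP/poly}$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{markrule}{Marking Rule}

\title{Tight Bounds on Approximate Kernelization for\\ Connected Treedepth Deletion Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
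In the \CTD\ problem we look for at most $k$ vertices that induce a connected graph and whose removal leaves a graph of treedepth at most $\eta$. Eiben, Majumdar and Ramanujan gave a $(1+\eps)$-approximate kernel of size $k^{2^{\cO(\eta+1/\eps)}}$ for this problem, and asked whether size $f(\eta)\cdot k^{\cO(1/\eps)}$ can be achieved.

We show that it can. For all $\eta\ge1$ and $0<\eps\le1$ there is a time-efficient $(1+\eps)$-approximate kernel with at most $k^{6/\eps+16}$ vertices and edges. We also show that the exponent is optimal up to a constant factor. Unless \nka, for every $\eta\ge1$ and all sufficiently small $\eps$ there is no such kernel of size $\cO(k^{c/\eps})$, where $c>0$ is an absolute constant. In particular, \CVC\ has no approximate kernelization scheme of size $f(\eps)\cdot k^{\cO(1)}$ under the same assumption.
\end{abstract}

\section{Introduction}

A kernelization shrinks an instance of a parameterized problem, in polynomial time, to an equivalent instance whose size depends only on the parameter $k$. For many problems this size cannot be made polynomial in $k$ unless \nka. Lokshtanov et al.~\cite{LPRS} proposed \emph{approximate kernels} as a way around such barriers. An $\alpha$-approximate kernel comes with an algorithm that turns any $c$-approximate solution of the small instance into an $\alpha c$-approximate solution of the original one. A family of polynomial-size $(1+\eps)$-approximate kernels, one for each $\eps>0$, is a \emph{polynomial-size approximate kernelization scheme} (PSAKS).

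Deletion problems with a connectivity constraint are a main testing ground for this notion. \CVC\ has no polynomial kernel unless \nka~\cite{DLS}, but it has a PSAKS of size $k^{\cO(1/\eps)}$~\cite{LPRS}. Whether $\eps$ can be removed from the exponent was left open there. This paper concerns the following generalization, in which $\eta\geq1$ is a fixed integer. The case $\eta=1$ is \CVC.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\CTD\\
{\bf Input:} A graph $G$ and an integer $k$.\\
{\bf Parameter:} $k$\\
{\bf Question:} Is there $S\subseteq V(G)$ with $|S|\le k$ such that $G[S]$ is connected and $\td(G-S)\le\eta$?
\end{minipage}}
\medskip

The earlier results closest to ours are the following.
\begin{itemize}
\item The PSAKS of Eiben, Hermelin and Ramanujan~\cite{EHR} for hitting subgraphs applies to this problem, with an exponent doubly exponential in $\eta$. The work of Ramanujan~\cite{Ram} on hitting minors gives a $(2+\eps)$-approximate polynomial compression.
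\item Eiben, Majumdar and Ramanujan~\cite{EMR} obtained a time-efficient PSAKS of size $k^{\cO(2^{\eta+\lceil10/\eps\rceil}\eta/\eps)}$. To our knowledge this is the best previous bound.
\item Without the connectivity constraint, Giannopoulou et al.~\cite{GJLS} gave an exact kernel with $2^{\cO(\eta^2)}k^6$ vertices. For treewidth in place of treedepth, again without connectivity, Sharma and W{\l}odarczyk~\cite{SW} recently gave a $2$-approximate kernel whose exponent is independent of $\eta$.
\end{itemize}

It is asked in~\cite{EMR} whether \CTD\ has a PSAKS of size $f(\eta)\cdot k^{\cO(1/\eps)}$. This requires two separate improvements. The parameter $\eta$ has to leave the exponent. The factor $2^{\cO(1/\eps)}$, which comes from the theorem of Borchers and Du~\cite{BD} on restricted Steiner trees, has to become $\cO(1/\eps)$. Our first result achieves both, and $\eta$ affects only the running time.

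\begin{theorem}\label{thm:upper}
For every $\eta\ge1$ and $0<\eps\le1$, \CTD\ has a time-efficient $(1+\eps)$-approximate kernel whose output is an induced subgraph of the input with at most $k^{6/\eps+16}$ vertices and edges.
\end{theorem}

Our second result shows that the exponent has the right order of magnitude for every $\eta$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\eps_0>0$ such that for every $\eta\ge1$ and $0<\eps\le\eps_0$, \CTD\ has no $(1+\eps)$-approximate kernel or compression of size $\cO(k^{c/\eps})$, unless \nka.
\end{theorem}

For $\eta=1$, Theorem~\ref{thm:lower} says that the exponent of the PSAKS of~\cite{LPRS} for \CVC\ is optimal up to a constant factor. The two theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Each section opens with an overview that also says which ideas come from earlier work.

\section{Preliminaries}

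\mypara{Sets and Graphs:}
We write $[r]=\{1,\dots,r\}$. For a vertex set $W$ of a graph $G$, $N(W)$ is the set of vertices outside $W$ with a neighbor in $W$. We call $W$ \emph{connected} if $G[W]$ is connected or $W=\emptyset$. A \emph{Steiner tree} for $L\subseteq V(G)$ is a subtree of $G$ that contains $L$.

\begin{proposition}[\cite{DW}]\label{prop:dw}
In a connected $n$-vertex graph, a Steiner tree for $L$ with the fewest edges can be computed in time $3^{|L|}n^{\cO(1)}$.
\end{proposition}

\mypara{Treedepth:}
In a rooted forest $F$, roots have depth $1$, and every vertex is its own ancestor and descendant. The set of descendants of $v$ is $F_v$. Two vertices are \emph{comparable} if one is an ancestor of the other, and a \emph{chain} is a set of pairwise comparable vertices. A \emph{treedepth decomposition} of $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ are comparable. The least possible depth of such a forest is $\td(G)$. We use the following facts.

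\begin{proposition}[\cite{NO}]\label{prop:path}
If $\td(G)\le\eta$, then every path in $G$ has at most $2^\eta-1$ vertices.
\end{proposition}

\begin{proposition}[\cite{RRVS}, see also~\cite{GJLS}]\label{prop:compute}
In time $f(\eta)n^{\cO(1)}$ one can decide whether $\td(G)\le\eta$ and, if so, compute a treedepth decomposition $F$ of depth $\td(G)$ in which every set $F_v$ is connected in $G$.
\end{proposition}

A \emph{$j$-obstruction} is an inclusion-minimal vertex set that induces a graph of treedepth greater than $j$. It is connected, and a $0$-obstruction is a single vertex. For $j\le\eta$ we can find one by deleting vertices one at a time and using Proposition~\ref{prop:compute}.

\begin{proposition}[\cite{DGT}]\label{prop:obs}
For $j\ge1$, every $j$-obstruction has at most $2^{2^{j-1}}$ vertices.
\end{proposition}

A \emph{deletion set} of $G$ is a set $S$ with $\td(G-S)\le\eta$. A \emph{solution} is a connected deletion set.

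\mypara{Parameterized optimization and approximate kernels:}
As in~\cite{LPRS,EMR}, the value $\val(G,k,S)$ is $\min\{|S|,k+1\}$ if $S$ is a solution of $G$, and $\infty$ otherwise. Its minimum over all $S$ is $\OPT(G,k)$. We read $0/0$ and $\infty/\infty$ as $1$.

\begin{definition}
An \emph{$\alpha$-approximate kernel} of size $g(k)$ consists of two polynomial-time algorithms. The \emph{reduction algorithm} maps $(G,k)$ to an instance $(G',k')$ of size at most $g(k)$. The \emph{solution-lifting algorithm} receives both instances and a set $S'$, and returns a set $S$ with
\[
\frac{\val(G,k,S)}{\OPT(G,k)}\le\alpha\cdot\frac{\val(G',k',S')}{\OPT(G',k')}.
\]
In an \emph{$\alpha$-approximate compression}, the reduced instance may belong to any parameterized optimization problem.
\end{definition}

We call our kernels \emph{time-efficient} if both algorithms run in time $f(\eta,\eps)\cdot(n+k)^{\cO(1)}$, where $n=|V(G)|$ and the exponent is an absolute constant.

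\mypara{Tools for the lower bound:}
In an \emph{oracle communication protocol}, a polynomial-time player holds the input and talks to a computationally unbounded player who does not see it. The \emph{cost} is the number of bits sent by the first player.

\begin{proposition}[Complementary Witness Lemma~\cite{DvM}]\label{prop:dvm}
Let $L$ be a language and let $T(s)\geq1$ be polynomially bounded. Suppose that a protocol of cost $\cO(T(s)\log T(s))$ decides, given at most $T(s)$ strings of length at most $s$, whether one of them is in $L$. Then $L\in{\sf coNP/poly}$.
\end{proposition}

\begin{proposition}[\cite{Feige}]\label{prop:gap}
There are a constant $\beta\in(0,1)$ and a polynomial-time algorithm that maps each instance $x$ of {\sc Sat} to a CNF formula in which every clause has three variables and every variable occurs in five clauses. If $x$ is satisfiable, then so is the formula. Otherwise every assignment falsifies at least a $\beta$ fraction of its clauses.
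\end{proposition}

The next result is Dinur's version of the assignment testers, or PCPs of proximity, of~\cite{BGHSV,DR}. It is stated in~\cite{Dinur} for binary constraints over a fixed alphabet. The form below follows by encoding symbols in binary and writing each constraint as a bounded number of clauses.

\begin{proposition}[\cite{Dinur}]\label{prop:pcpp}
There are a constant $\beta_0>0$ and a polynomial-time algorithm that maps a satisfiable Boolean circuit with input variables $P$ to a CNF formula $\psi_0$ of constant clause width, over $P$ and further variables, with these properties.
\begin{enumerate}[(i)]
\item Every input accepted by the circuit extends to a satisfying assignment of $\psi_0$.
\item If the restriction of an assignment to $P$ differs from every accepted input in at least $\theta|P|$ positions, then the assignment falsifies at least a $\beta_0\theta$ fraction of the clauses.
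\end{enumerate}
\end{proposition}

We also use the standard fact (see~\cite{Dinur}) that for every $n$ one can construct in polynomial time an \emph{expander} on $n$ vertices. This is a multigraph of constant degree in which every set $W$ of at most $n/2$ vertices is left by $\Omega(|W|)$ edges.

\section{Approximate kernel for \textsc{Connected $\eta$-Treedepth Deletion}}\label{sec:upper}

Fix $\eta\ge1$, $0<\eps\le1$ and an instance $(G,k)$. Let $q=\lceil2/\eps\rceil+2$. Since $2/(q-1)<\eps$, we can fix a rational $\delta>0$ with
\begin{equation}\label{eq:delta}
(1+\delta)^3\Bigl(1+\frac2{q-1}\Bigr)\le1+\eps.
\end{equation}
We also set
\[
\omega=2^{2^{\eta-1}},\qquad \lambda=\lceil2^{\eta+1}\eta/\delta\rceil,\qquad \mu=\lceil2^{\eta+1}\omega/\delta\rceil .
\]
In this section, constant factors in size bounds and running times may depend on $\eta$ and $\eps$. Polynomial time always refers to a polynomial of absolute degree.

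\paragraph{Overview of the Algorithm.}
We follow the general plan of~\cite{EMR}: keep the vertices needed to reduce the treedepth, and then keep Steiner trees that can connect them. There are three phases.
\begin{itemize}
\item {\bf Phase 1:} We compute a deletion set $X$ of size $\cO(k)$ and dispose of the easy instances (Section~\ref{sec:decomp}).
\item {\bf Phase 2:} We mark a \emph{core} $K\supseteq X$ of size $\cO(k^4)$. Every small deletion set of $G[K]$ becomes a deletion set of $G$ after a tiny fraction of further vertices is added (Section~\ref{sec:core}). The use of many disjoint connected sets to constrain a treedepth decomposition comes from~\cite{GJLS}. Adding large neighborhoods to the solution comes from~\cite{EMR}.
\item {\bf Phase 3:} We mark connectors (Section~\ref{sec:conn}). In~\cite{EMR} one Steiner tree is kept for each set of at most $2^{\cO(1/\eps)}$ terminals. We keep trees only for terminal sets that lie in $\cO(1/\eps)$ clusters of constant size. Such a set may have many more than $1/\eps$ elements, but there are only $k^{\cO(1/\eps)}$ such sets. A tree that meets more clusters is so long that we can afford to cut it and join the parts to a sparse set of \emph{landmarks}. The landmarks and clusters are modeled on the distance oracles of Thorup and Zwick~\cite{TZ}.
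\end{itemize}

\subsection{Decomposition of the Graph $G$}\label{sec:decomp}

We begin with the reason why connectivity is cheap to repair.

\begin{lemma}\label{lem:connect}
Let $J$ be a connected graph and let $U$ be a deletion set of $J$ such that $J[U]$ has $p\ge1$ components. In polynomial time we can extend $U$ to a solution of $J$ by adding at most $(2^\eta-1)(p-1)$ vertices. In particular, if $U$ contains a nonempty connected set $U_0$, then this solution has size at most $|U_0|+2^\eta|U\setminus U_0|$.
\end{lemma}

\begin{proof}
If $p>1$, take a shortest path among all paths that join two different components of $J[U]$. Its interior lies in $J-U$, so it has at most $2^\eta-1$ vertices by Proposition~\ref{prop:path}. Add the interior to $U$ and repeat. For the last statement, note that $p-1\le|U\setminus U_0|$.
\end{proof}

Delete all components of $G$ of treedepth at most $\eta$. This does not change the optimum, and solutions of the new graph are solutions of the old one. If no component remains, then $\emptyset$ is optimal. If two or more remain, then there is no solution. So assume that $G$ is connected and $\td(G)>\eta$.

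Greedily compute a maximal family of pairwise disjoint $\eta$-obstructions, and let $X$ be its union. Then $X$ is a deletion set, and by Proposition~\ref{prop:obs},
\begin{equation}\label{eq:X}
|X|\le\omega|S|\qquad\text{for every deletion set $S$ of $G$.}
\end{equation}
If $|X|>\omega k$, then every solution has value $k+1$, so $V(G)$ is optimal.

Let $\kappa\ge\mu^2$ be a constant depending on $\eta$ and $\eps$, to be chosen in Section~\ref{sec:final}. If $|X|\le\omega\kappa$, we find an optimal solution in polynomial time as follows. By Lemma~\ref{lem:connect}, there is a solution of size at most $\ell=2^\eta\omega\kappa$. By branching on $\eta$-obstructions we list at most $\omega^\ell$ deletion sets of size at most $\ell$, such that every deletion set of size at most $\ell$ contains one of them. We compute a minimum Steiner tree for each listed set and take the vertex set of the smallest tree.

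We call all these instances \emph{easy}. For the remaining ones,
\begin{equation}\label{eq:hard}
\mu^2\le|X|\le\omega k\qquad\text{and}\qquad k>\kappa.
\end{equation}
Fix a treedepth decomposition $F$ of $G-X$ of depth at most $\eta$ in which every $F_v$ is connected. Every vertex of $N(F_v)$ is in $X$ or is a proper ancestor of $v$.

\subsection{Marking a Core}\label{sec:core}

A \emph{request} is a triple $(u,w,i)$, where $u,w\in V(G)$ may be equal and $i\in[\eta]$. A \emph{witness} for it is a connected set $W\subseteq V(G)\setminus X$ with $u,w\in N(W)$ and $\td(G[W])\ge i$. A vertex $v$ of $F$ \emph{serves} the request if $F_v$ is a witness.

In that case $F_v$ contains a \emph{small} witness, meaning one with at most $\omega+2^{\eta+1}$ vertices. To find it, take an $(i-1)$-obstruction in $F_v$ and add two paths inside $F_v$ that lead from it to a neighbor of $u$ and to a neighbor of $w$.

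\begin{markrule}[Processing a request with quota $\tau$]\label{rule:request}
Consider the serving vertices that have no serving proper descendant. If there are at least $\tau$ of them, choose $\tau$ of them, mark a small witness in the subtree of each, and call the request \emph{rich}. Otherwise mark all serving vertices. In both cases, also mark all ancestors of the marked vertices.
\end{markrule}

One application marks $\cO(\tau)$ vertices. In the second case this is because every serving vertex is an ancestor of one of the fewer than $\tau$ vertices considered. The $\tau$ witnesses of a rich request are pairwise disjoint. If some vertex serves a processed request and remains unmarked, then the request is rich. Finally, if $u\notin X$, then all serving vertices are proper descendants of $u$.

We construct the core in three steps.
\begin{enumerate}
\item Process every request $(u,w,i)$ with $u,w\in X$, with quota $k+\eta$. Let $Z$ be the set of vertices marked in this step.
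\item Greedily choose a maximal family of pairwise disjoint sets $H_1,\dots,H_h$ of size $\lambda+\eta$, each contained in $N(F_v)\cap X$ for some $v\in V(F)\setminus Z$. Let $H$ be their union.
\item For $j=1,\dots,\eta$ in this order, and for each marked vertex $u$ of depth $j$, process every request $(u,w,i)$ with $w\in(N(F_u)\cup\{u\})\setminus H$, with quota $\lambda+\eta$.
\end{enumerate}
Let $K$ consist of $X$ and all marked vertices. When $u$ is handled in Step~3, its ancestors are already marked, so only proper descendants of $u$ are newly marked. Hence Step~3 handles every vertex of $K\setminus X$.

Since $K\setminus X$ is closed under taking ancestors, every component of $G-K$ has the form $F_v$, where $v\notin K$ and all proper ancestors of $v$ are in $K$.

\begin{lemma}\label{lem:coresize}
The set $K$ is computed in polynomial time and has size $\cO(k^4)$.
\end{lemma}

\begin{proof}
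Step~1 processes $\cO(k^2)$ requests with quota $\cO(k)$, so $|Z|=\cO(k^3)$. In Step~3, handling a vertex $u\in Z$ marks $\cO(k)$ vertices. If $u\notin Z$, then the maximality in Step~2 gives $|(N(F_u)\cap X)\setminus H|<\lambda+\eta$, so handling $u$ marks only $\cO(1)$ vertices. Newly marked vertices lie outside $Z$ and are deeper than $u$. As $F$ has depth at most $\eta$, each vertex of $Z$ gives rise, directly or indirectly, to $\cO(k)$ marked vertices. The bound on the running time is immediate.
\end{proof}

The next lemma explains what witnesses are for.

\begin{lemma}\label{lem:anchor}
Let $Y$ be a treedepth decomposition of $G[K]-S$ of depth at most $\eta$, and let $u,w\in K\setminus S$. Suppose that $(u,w,i)$ has $\eta$ pairwise disjoint witnesses contained in $K\setminus S$. Then $u$ and $w$ are comparable in $Y$, and $u$ has depth at most $\eta-i$ in $Y$.
\end{lemma}

\begin{proof}
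No witness contains $u$, and $u$ has at most $\eta-1$ proper ancestors in $Y$. So some witness $W$ contains no ancestor of $u$. A neighbor of a descendant of $u$ is comparable with $u$. Since $W$ is connected and contains a neighbor of $u$, it follows that $W$ consists of proper descendants of $u$. The same observation shows that $w$, which has a neighbor in $W$, is comparable with $u$. As $\td(G[W])\ge i$, the forest $Y$ has at least $i$ levels below $u$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $S\subseteq K$ satisfy $|S|\le k$ and $\td(G[K]-S)\le\eta$. In polynomial time we can compute a deletion set $S^+$ of $G$ with $S\subseteq S^+\subseteq K$ and $|S^+\setminus S|\le\delta2^{-\eta}|S|$.
\end{lemma}

\begin{proof}
Call $u\in V(F)$ \emph{heavy} if $|S\cap F_u|>\lambda$. Let $S^+$ consist of $S$, $H$ and the heavy vertices. A heavy vertex is an ancestor of a vertex of $S$, so $S^+\subseteq K$. Fix a treedepth decomposition $Y$ of $G[K]-S$ of depth at most $\eta$.

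We first bound the size. Each vertex has at most $\eta$ ancestors in $F$, so there are at most $\eta|S|/\lambda$ heavy vertices. Now consider a set $H_j\subseteq N(F_v)\cap X$ with $v\notin Z$. For $u,w\in H_j\setminus S$, the request $(u,w,1)$ was processed in Step~1 and is served by $v$. Since $v$ was not marked in that step, the request is rich, and at least $\eta$ of its $k+\eta$ witnesses avoid $S$. By Lemma~\ref{lem:anchor}, $H_j\setminus S$ is a chain in $Y$. Hence $|H_j\setminus S|\le\eta$ and $|H_j\cap S|\ge\lambda$. It follows that $h\le|S|/\lambda$ and $|H\setminus S|\le\eta|S|/\lambda$. In total, $|S^+\setminus S|\le2\eta|S|/\lambda\le\delta2^{-\eta}|S|$.

It remains to show that $S^+$ is a deletion set of $G$. Let $F_v$ be a component of $G-K$, and let $i=\td(G[F_v])$. Let $u,w\in N(F_v)\setminus S^+$, possibly equal. We claim that $(u,w,i)$ has $\eta$ disjoint witnesses in $K\setminus S$. The request is served by the unmarked vertex $v$, so it is rich if it was processed.
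\begin{itemize}
\item If $u,w\in X$, then it was processed with quota $k+\eta$, and the claim follows from $|S|\le k$.
\item Otherwise, by symmetry, assume that $u\notin X$ and that $w$ is in $X$ or is an ancestor of $u$ in $F$. Then $u\in K\setminus X$. Since $F_v\subseteq F_u$ and $H\subseteq S^+$, we have $w\in(N(F_u)\cup\{u\})\setminus H$. So the request was processed in Step~3. Its $\lambda+\eta$ witnesses lie in $F_u$. As $u$ is not heavy, at most $\lambda$ of them meet $S$.
\end{itemize}
By Lemma~\ref{lem:anchor}, $N(F_v)\setminus S^+$ is a chain in $Y$, and all its vertices have depth at most $\eta-i$. Attach a decomposition of $G[F_v]$ of depth $i$ below the deepest vertex of this chain, or add it as a new tree if the chain is empty. Do this for all components of $G-K$. The resulting forest has depth at most $\eta$, contains all vertices of $G-S^+$, and makes the ends of every edge of $G-S^+$ comparable. Restricting its ancestor relation to $V(G)\setminus S^+$ shows that $\td(G-S^+)\le\eta$.
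\end{proof}

\subsection{Marking Connectors}\label{sec:conn}

Distances are measured in $G$. For $x\in X$, the \emph{cluster} $B(x)$ consists of the $\mu^2$ vertices of $X$ nearest to $x$, with ties broken arbitrarily. It exists by~\eqref{eq:hard} and contains $x$.

\begin{lemma}\label{lem:landmarks}
There is a nonempty set $A\subseteq X$ with $|A|\le2|X|/\mu$ such that for all $x,y\in X$, if $\dist(x,y)<\dist(x,A)$, then $y\in B(x)$.
\end{lemma}

\begin{proof}
It suffices that $A$ meets all $|X|$ clusters. Start with $A=\emptyset$. While some vertex lies in at least $\mu$ clusters that $A$ does not meet, add it to $A$. This happens at most $|X|/\mu$ times. If $p$ clusters are then still missed, counting incidences gives $p\mu^2\le|X|\mu$, so $p\le|X|/\mu$. Add one vertex from each of them.
\end{proof}

Fix such a set $A$ of \emph{landmarks}. For a vertex set $W$, let $\sigma(W)$ be the least number of clusters whose union contains $W\cap X$. For a subgraph $Q$, write $\sigma(Q)=\sigma(V(Q))$. The function $\sigma$ is monotone and subadditive, and it is at most $1$ on single vertices. The next two lemmas show that a tree with large $\sigma$ can be cut into parts that are cheap to join to $A$.

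\begin{lemma}\label{lem:cheap}
If $Q$ is a subtree of $G$ with $\sigma(Q)\ge q$, then some $x\in V(Q)\cap X$ satisfies $\dist(x,A)\le2|E(Q)|/(q-1)$.
\end{lemma}

\begin{proof}
Let $p$ be the minimum of $\dist(x,A)$ over $x\in V(Q)\cap X$. We may assume $p\ge1$. A closed walk that traverses each edge of $Q$ twice lists all vertices of $Q$ in a sequence of length $2|E(Q)|$. Cut this sequence into $\lceil2|E(Q)|/p\rceil$ segments of at most $p$ consecutive entries. Two vertices in the same segment are at distance less than $p$. By Lemma~\ref{lem:landmarks}, the vertices of $X$ in a segment all lie in the cluster of any one of them. Hence $q\le\lceil2|E(Q)|/p\rceil$, and so $q-1<2|E(Q)|/p$.
\end{proof}

\begin{lemma}\label{lem:split}
If $Q$ is a subtree of $G$ with $\sigma(Q)\ge q$, then $E(Q)$ can be partitioned into subtrees $Q'$ with $q\le\sigma(Q')\le3q$.
\end{lemma}

\begin{proof}
Among the partitions of $E(Q)$ into subtrees with $\sigma\ge q$, take one with the most parts. Suppose that a part $Q'$ has $\sigma(Q')>3q$. Root $Q'$, and let $v$ be a deepest vertex whose subtree has $\sigma\ge q$. Starting from $v$ alone, add the subtrees of the children of $v$ one at a time until $\sigma$ reaches $q$. Each of these subtrees has $\sigma<q$, so we obtain a tree $Q_1$ with $q\le\sigma(Q_1)<2q$. The other edges of $Q'$, together with $v$, form a tree $Q_2$ with $\sigma(Q_2)\ge\sigma(Q')-\sigma(Q_1)>q$. Both trees have an edge because $q\ge2$. This contradicts the choice of the partition.
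\end{proof}

Call a nonempty set $L\subseteq K$ \emph{admissible} if $\sigma(L)\le3q$ and $L\setminus X$ is a chain in $F$.

\begin{markrule}\label{rule:steiner}
For every two vertices of $K$, mark a shortest path between them in $G$. For every admissible set $L$, mark a minimum Steiner tree $T_L$ for $L$ in $G$.
\end{markrule}

Let $G'$ be the subgraph of $G$ induced by $K$ and the vertices of these paths and trees. It is connected.

\begin{lemma}\label{lem:size}
The graph $G'$ has $\cO(k^{3q+5})$ vertices. Given $K$, it can be computed in time $\cO(k^{3q+4})\cdot n^{\cO(1)}$.
\end{lemma}

\begin{proof}
For an admissible $L$, the set $L\cap X$ is determined by $3q$ clusters and a subset of each. The set $L\setminus X$ is empty or is determined by its deepest vertex and a subset of the ancestors of that vertex. So we can list all admissible sets by going through at most
\[
\bigl(2^{\mu^2}|X|\bigr)^{3q}\cdot2^\eta|K|=\cO(k^{3q+4})
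\]
choices. Each of them has at most $3q\mu^2+\eta=\cO(1)$ elements, so Proposition~\ref{prop:dw} finds $T_L$ in polynomial time. By Proposition~\ref{prop:path}, every path in $G$ has at most $2^\eta(|X|+1)=\cO(k)$ vertices. Hence every $T_L$ has $\cO(k)$ vertices. The $\cO(k^8)$ shortest paths contribute $\cO(k^9)$ vertices, and $9\le3q+5$.
\end{proof}

\begin{lemma}\label{lem:forward}
If $\OPT(G,k)\le k$, then $\OPT(G',k)\le(1+\delta)^2\bigl(1+\frac2{q-1}\bigr)\OPT(G,k)$.
\end{lemma}

\begin{proof}
Let $S^*$ be a minimum solution of $G$. Apply Lemma~\ref{lem:core} to $S^*\cap K$ to obtain a deletion set $S^+\subseteq K$ of $G$. By Lemma~\ref{lem:connect}, there is a connected set $S_1\supseteq S^*\cup S^+$ with $|S_1|\le(1+\delta)|S^*|$. Let $T$ be a spanning tree of $G[S_1]$, and let $R=S_1\cap K$. Then $R\supseteq S^+$, and $S^+\neq\emptyset$ because $\td(G)>\eta$.

Partition $E(T)$ into subtrees, called \emph{full components}, as follows. Each edge with both ends in $K$ is a full component. For each component $C$ of $T-K$, the edges of $T$ with an end in $C$ form a full component. Every full component $Q$ meets $K$, and different full components share only vertices of $K$. Moreover, $(V(Q)\cap K)\setminus X$ is a chain in $F$. For a single edge, this holds because $F$ is a treedepth decomposition. Otherwise $C$ lies in a component $F_v$ of $G-K$, and the set in question consists of ancestors of $v$.

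We build a subgraph $\Gamma$ of $G'$. Start with the vertices of $R$ and treat each full component $Q$ as follows.
\begin{itemize}
\item If $\sigma(Q)<q$, then $L=V(Q)\cap K$ is admissible. Add $T_L$, which has at most $|E(Q)|$ edges.
\item Otherwise partition $Q$ by Lemma~\ref{lem:split}. For each part $Q'$, the set $L=V(Q')\cap K$ is admissible. Add $T_L$, which has at most $|E(Q')|$ edges. If $L$ does not meet $A$, also add a marked shortest path from $L\cap X$ to $A$. By Lemma~\ref{lem:cheap}, this path has at most $2|E(Q')|/(q-1)$ edges.
\end{itemize}
Thus $|E(\Gamma)|\le(1+\frac2{q-1})|E(T)|$.

We claim that $\Gamma$ has at most $|A|$ components. Let $\Gamma^*$ arise from $\Gamma$ by making its landmarks pairwise adjacent. In both cases above, $V(Q)\cap K$ lies in a single component of $\Gamma^*$. Since $T$ is connected and full components overlap only in $K$, all of $R$ lies in one component of $\Gamma^*$. Every added tree or path meets $R$, so $\Gamma^*$ is connected. Therefore $\Gamma$ is connected or each of its components contains a landmark. This proves the claim, and it follows that $|V(\Gamma)|\le|E(\Gamma)|+|A|$.

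The set $V(\Gamma)$ contains $S^+$, so it is a deletion set of $G'$. Lemma~\ref{lem:connect}, applied in the connected graph $G'$, gives a solution of $G'$ of size at most $|E(\Gamma)|+2^\eta|A|$. By Lemma~\ref{lem:landmarks} and~\eqref{eq:X}, we have $2^\eta|A|\le\delta|X|/\omega\le\delta|S^*|$. So this solution has size at most
\[
\Bigl(1+\frac2{q-1}\Bigr)(1+\delta)|S^*|+\delta|S^*|\le(1+\delta)^2\Bigl(1+\frac2{q-1}\Bigr)|S^*|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lift}
Given a solution $S'$ of $G'$ with $|S'|\le k$, we can compute in polynomial time a solution of $G$ of size at most $(1+\delta)|S'|$.
\end{lemma}

\begin{proof}
Since $G[K]$ is an induced subgraph of $G'$, Lemma~\ref{lem:core} applies to $S'\cap K$. It gives a deletion set $S^+$ of $G$ with $|S^+\setminus S'|\le\delta2^{-\eta}|S'|$. As $S^+\ne\emptyset$, this also shows that $S'\ne\emptyset$. Apply Lemma~\ref{lem:connect} in $G$ with $U=S'\cup S^+$ and $U_0=S'$.
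\end{proof}

\subsection{The Kernel}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $f_0=f_0(\eta,\eps)$ be such that Lemma~\ref{lem:size} gives $|V(G')|\le f_0k^{3q+5}$. This constant does not depend on $\kappa$. Set $\kappa=\max\{\mu^2,(\omega+\eta+1)f_0\}$.

\smallskip\noindent{\bf Reduction Algorithm:}
Carry out the steps of Section~\ref{sec:decomp}. If the instance is easy, output the empty graph with parameter $k$. Otherwise, if $|V(G)|\le f_0k^{3q+5}$, output $(G,k)$. In the remaining case, compute $K$ and $G'$ and output $(G',k)$. In this last case $k^{3q+4}=\cO(n)$, so the algorithm is time-efficient by Lemmas~\ref{lem:coresize} and~\ref{lem:size}.

An induced subgraph of $G$ with $n'$ vertices has at most $(|X|+\eta)n'$ edges, because $\td(G-X)\le\eta$. By~\eqref{eq:hard}, the number of vertices and edges of the output is therefore at most
\[
(\omega+\eta+1)f_0k^{3q+6}\le k^{3q+7}\le k^{6/\eps+16}.
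\]

\noindent{\bf Solution-lifting Algorithm:}
For an easy instance, return an optimal solution as in Section~\ref{sec:decomp}, or any set if there is no solution. If the output was $(G,k)$, return the given set. Otherwise let $S'$ be the given set. If it is a solution of $G'$ of size at most $k$, return the set $S$ from Lemma~\ref{lem:lift}. If not, return $S=V(G)$. In both cases $S$ is a solution of $G$, and $\val(G,k,S)\le(1+\delta)\val(G',k,S')$.

If $\OPT(G,k)=k+1$, then $S$ is optimal and there is nothing to prove. Otherwise Lemma~\ref{lem:forward} and~\eqref{eq:delta} give
\[
\frac{\val(G,k,S)}{\OPT(G,k)}\le(1+\delta)^3\Bigl(1+\frac2{q-1}\Bigr)\frac{\val(G',k,S')}{\OPT(G',k)}\le(1+\eps)\frac{\val(G',k,S')}{\OPT(G',k)}.\qedhere
\]
\end{proof}

\section{Lower bound for \textsc{Connected $\eta$-Treedepth Deletion}}\label{sec:lower}

In this section, hidden constants are absolute unless we say otherwise.

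\paragraph{Overview of the Proof.}
We combine $t^{r/2}$ formulas into one {\sc Set Cover} instance with $r\cdot t^{\cO(1)}$ elements. The answer to the disjunction of the formulas changes the optimum of the resulting graph problem by a factor $1+\Omega(1/r)$. Packing many instances into a small one by means of Behrend's construction~\cite{Behrend} is due to Dell and van Melkebeek~\cite{DvM}. Dell and Marx~\cite{DM} proved lower bounds of this type for set problems, and compositions with a gap appear in~\cite{LPRS}.

To keep a gap, each formula must use a constant fraction of the universe. This calls for polynomially many induced matchings of linear size, in the sense of Ruzsa and Szemer\'edi~\cite{RS}. For graphs, the best construction we know of has only $n^{\Omega(1/\log\log n)}$ such matchings~\cite{FLNRRS}. In Section~\ref{sec:code} we obtain polynomially many in a $12$-uniform hypergraph. Section~\ref{sec:selector} builds a formula that forces a near-optimal cover to commit to one matching, and Section~\ref{sec:compose} gives the composition.

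\subsection{Words with Many Short Certificates}\label{sec:code}

The following construction concatenates Behrend's points on a sphere with an inner code built from the hypercube.

\begin{lemma}\label{lem:code}
For every sufficiently large $t$, we can compute in time $t^{\cO(1)}$ a set $P$ with $12t\le|P|\le t^4$, words $c_1,\dots,c_t\in\{0,1\}^P$, and for each $a\in[t]$ a partition of $P$ into blocks of size $12$, with the following property. For all $a'\ne a$, the words $c_a$ and $c_{a'}$ differ somewhere on every block of the $a$-th partition.
\end{lemma}

\begin{proof}
Let $p$ be the least integer with $p\geq4$ and $p^{p-3}\ge t$. The inner product of any two vectors in $[p]^p$ lies in $[p^3]$. So we can choose $t$ distinct vectors in $[p]^p$ of the same Euclidean norm, and we index the words by these vectors. For $z\in\mathbb Z_{p^3}$, let $d_1(z),d_2(z),d_3(z)$ be the digits of $z$ in base $p$. Index the bits of $y\in\{0,1\}^p$ by $0,\dots,p-1$. Define
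\[
P=(\mathbb Z_{p^3})^p\times\{0,1\}\times[3]\times\{0,1\}^p,\qquad c_v(x,\theta,j,y)=y_{d_j(\langle x,v\rangle)},
\]
where the inner product is taken modulo $p^3$. We have $|P|=6\cdot2^pp^{3p}$ and $(p-1)^{p-4}<t\le p^{p-3}$. This gives the bounds on $|P|$ and on the running time for large $t$.

The partition for $v$ has one block for each $x\in(\mathbb Z_{p^3})^p$ and $y'\in\{0,1\}^{p-1}$. For each $\theta\in\{0,1\}$ and $j\in[3]$, this block contains the two positions $(x+\theta v,\theta,j,y)$ in which $y$ is obtained from $y'$ by inserting a bit at index $d_j(\langle x+\theta v,v\rangle)$. Given $v$, a position determines $x$ and $y'$. So these blocks of size $12$ partition $P$.

Suppose that $c_w$ agrees with $c_v$ on such a block. For each $\theta$ and $j$, the two positions differ only in the inserted bit, and $c_v$ takes different values on them. So $c_w$ does too, which forces $d_j(\langle x+\theta v,w\rangle)=d_j(\langle x+\theta v,v\rangle)$. Hence, modulo $p^3$,
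\[
\langle x,w\rangle\equiv\langle x,v\rangle\qquad\text{and}\qquad\langle x+v,w\rangle\equiv\langle x+v,v\rangle.
\]
Subtracting gives $\langle v,w\rangle\equiv\langle v,v\rangle$. Both numbers lie in $[p^3]$, so they are equal. As $v$ and $w$ have the same norm, $w=v$.
\end{proof}

In terms of hypergraphs, each block $B$ of the $a$-th partition gives an edge $\{(\pi,c_a(\pi)):\pi\in B\}$ on the vertex set $P\times\{0,1\}$. For each $a$, these edges form an induced matching that covers half of the vertices.

\subsection{A Robust Selector}\label{sec:selector}

\begin{lemma}\label{lem:selector}
There are constants $C$ and $t_0$ such that for every $t\ge t_0$ we can compute, in time $t^{\cO(1)}$,
\begin{itemize}
\item an integer $m$ with $t\le m\le t^C$,
\item a CNF formula $\psi$ with at most $Cm$ variables, each occurring in at most $C$ clauses,
\item a set $\Pi$ of $12m$ variables of $\psi$, and words $c_1,\dots,c_t\in\{0,1\}^\Pi$, and
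\item for each $a\in[t]$, a partition of $\Pi$ into blocks $B_{a,1},\dots,B_{a,m}$ of size $12$,
\end{itemize}
such that the following hold.
\begin{enumerate}[(a)]
\item If $a'\ne a$, then $c_a$ and $c_{a'}$ differ somewhere on every block $B_{a,j}$.
\item Every $c_a$ extends to a satisfying assignment of $\psi$.
\item An assignment that falsifies $g$ clauses of $\psi$ differs from some $c_a$ on at most $Cg$ variables of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P$ and the words of Lemma~\ref{lem:code}, and build a circuit of size $t^{\cO(1)}$ that accepts exactly these words. Let $\psi_0$ be the formula of Proposition~\ref{prop:pcpp} for this circuit, and let $M\ge1$ be its number of clauses. Put $\Pi=P\times[M]$ and $m=|\Pi|/12$. Repeat each word and each partition on the $M$ copies of $P$. Then (a) holds.

We bound the number of occurrences by the expander replacement of Papadimitriou and Yannakakis~\cite{PY}. Take $|P|$ copies of every clause of $\psi_0$, which gives $12m$ clauses. Replace each occurrence of a variable in them by a new variable. The \emph{cloud} of a variable $z$ of $\psi_0$ consists of the variables that replaced it, together with $\{z\}\times[M]$ if $z\in P$. Place an expander on each cloud, and for each of its edges add two clauses saying that the ends are equal. The resulting formula $\psi$ has $\cO(m)$ variables, each in $\cO(1)$ clauses. Giving every cloud the value of its original variable proves (b).

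For (c), consider an assignment that falsifies $g$ clauses, and give each variable of $\psi_0$ the majority value of its cloud. By expansion, only $\cO(g)$ variables of $\psi$ disagree with their majority. Each of them occurs in at most one of the $12m$ copied clauses. So the majority assignment falsifies an $\cO(g/m)$ fraction of the clauses of $\psi_0$. By Proposition~\ref{prop:pcpp}, it differs from some accepted word on an $\cO(g/m)$ fraction of $P$, which corresponds to $\cO(g)$ variables of $\Pi$. Adding the $\cO(g)$ variables that disagree with their majority proves (c).
\end{proof}

\subsection{The Composition}\label{sec:compose}

An \emph{$m$-formula} is a CNF formula over $y_1,\dots,y_m$ with exactly $2m$ clauses, in which every variable occurs in at most seven clauses. It is \emph{far from satisfiable} if every assignment falsifies at least $\beta m/2$ clauses, where $\beta$ is the constant of Proposition~\ref{prop:gap}.

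\begin{lemma}\label{lem:compose}
There are constants $\gamma\in(0,1)$ and $C_0$ with the following property. Let $r\ge2$ be even, let $t\ge\max\{r,t_0\}$ be prime, let $T=t^{r/2}$, and let $m$ be as in Lemma~\ref{lem:selector}. Given $m$-formulas $\varphi_1,\dots,\varphi_T$, we can compute in time $T^{\cO(1)}$ a set family over a universe $U$ and an integer $\nu$, with $m\le\nu\le|U|\le C_0rm$, such that:
\begin{enumerate}[(i)]
\item if some $\varphi_i$ is satisfiable, then $U$ can be covered by $\nu$ sets;
\item if all $\varphi_i$ are far from satisfiable, then every cover of $U$ has more than $\nu+\gamma m$ sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the indices $i\in[T]$ with the polynomials of degree less than $r/2$ over $\mathbb F_t$. Let $i(1),\dots,i(r)$ be the values of $i$ at $r$ fixed distinct points, viewed as elements of $[t]$. Two different indices agree in fewer than $r/2$ of these coordinates.

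\smallskip\noindent\emph{Construction.}
Take the objects of Lemma~\ref{lem:selector}. For each $\ell\in[r]$, the universe contains
\begin{itemize}
\item a \emph{marker} $(\ell,z)$ for every variable $z$ of $\psi$,
\item an element $(\ell,D)$ for every clause $D$ of $\psi$, and
\item two elements $(\ell,\pi,0)$ and $(\ell,\pi,1)$ for every $\pi\in\Pi$.
\end{itemize}
It also contains $m$ further markers $y_1,\dots,y_m$ and elements $e_1,\dots,e_{2m}$. Let $\nu$ be the total number of markers. Then $m\le\nu\le|U|=\cO(rm)$. There are two kinds of sets.
\begin{itemize}
\item For $\ell\in[r]$, a variable $z$ of $\psi$ and $b\in\{0,1\}$, the \emph{selector set} $S(\ell,z,b)$ contains the marker $(\ell,z)$ and the elements $(\ell,D)$ for all clauses $D$ satisfied by $z=b$. If $z\in\Pi$, it also contains $(\ell,z,1-b)$.
\item For $i\in[T]$, $j\in[m]$ and $b\in\{0,1\}$, the \emph{instance set} $I(i,j,b)$ contains the marker $y_j$ and every $e_h$ such that $y_j=b$ satisfies the $h$-th clause of $\varphi_i$. For each $\ell\in[r]$, it also contains the twelve elements $(\ell,\pi,c_{i(\ell)}(\pi))$ with $\pi\in B_{i(\ell),j}$.
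\end{itemize}
Every set contains exactly one marker.

\smallskip\noindent\emph{Proof of (i).}
Let $(b_1,\dots,b_m)$ satisfy $\varphi_i$, and take the sets $I(i,j,b_j)$ for $j\in[m]$. For each $\ell$, extend $c_{i(\ell)}$ to a satisfying assignment $\alpha_\ell$ of $\psi$, and take the sets $S(\ell,z,\alpha_\ell(z))$ for all $z$. These $\nu$ sets cover all markers and all elements that represent clauses. The selector sets cover every $(\ell,\pi,1-c_{i(\ell)}(\pi))$. The instance sets cover every $(\ell,\pi,c_{i(\ell)}(\pi))$, because the blocks $B_{i(\ell),j}$ partition $\Pi$.

\smallskip\noindent\emph{Proof of (ii).}
Let $C'=C^2+12$ and $\gamma=\beta/(16(1+4C'))$. Suppose that there is a cover with $\nu+g$ sets, where $g\le\gamma m$. For each marker, choose one set of the cover that contains it and call this set \emph{primary}. The other $g$ sets are \emph{extra}.

Fix $\ell\in[r]$. The primary sets of the form $S(\ell,z,b)$ define an assignment $\alpha_\ell$ of $\psi$. If $\alpha_\ell$ falsifies $D$, then $(\ell,D)$ is covered by an extra set. So $\alpha_\ell$ falsifies at most $Cg$ clauses. By Lemma~\ref{lem:selector}(c), there is $a_\ell\in[t]$ such that $\alpha_\ell$ and $c_{a_\ell}$ differ on at most $C^2g$ variables of $\Pi$. Consider the $12m$ elements
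\[
U_\ell=\{(\ell,\pi,c_{a_\ell}(\pi)):\pi\in\Pi\}.
\]
Primary selector sets cover at most $C^2g$ of them, and extra sets cover at most $12g$. So the $m$ primary instance sets cover at least $12m-C'g$ of them. An instance set $I(i,j,b)$ contains at most $12$ elements of $U_\ell$. By Lemma~\ref{lem:selector}(a), it contains at most $11$ if $i(\ell)\ne a_\ell$. Hence at most $C'g$ primary instance sets have $i(\ell)\ne a_\ell$.

Call a primary instance set \emph{bad} if $i(\ell)\ne a_\ell$ for at least $r/4$ values of $\ell$. Summing the previous bound over $\ell$ shows that at most $4C'g<m$ sets are bad. The indices of two primary instance sets that are not bad agree in more than $r/2$ coordinates. So all these sets have the same index $i^*$.

The primary instance sets $I(i,j,b)$, one for each $j$, define an assignment $y_j=b$. If it falsifies the $h$-th clause of $\varphi_{i^*}$, then $e_h$ is covered by a bad set or by an extra set. Each set contains at most seven of the elements $e_h$. So the assignment falsifies at most $7(1+4C')g<\beta m/2$ clauses, and $\varphi_{i^*}$ is not far from satisfiable.
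\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set $\eps_0=\gamma/(6C_0)$ and $c=\eps_0/(2C)$. Fix $\eta\ge1$ and $0<\eps\le\eps_0$, and let $r=2\lfloor\eps_0/\eps\rfloor$. Then $r\ge2$ and $r/2\ge\eps_0/(2\eps)$. From here on, hidden constants may depend on $\eta$ and $\eps$. Assume that there is a $(1+\eps)$-approximate compression of size $\cO(k^{c/\eps})$. We give a protocol for {\sc Sat} as required by Proposition~\ref{prop:dvm}.

\smallskip\noindent\emph{The formulas.}
On inputs of length at most $s$, Proposition~\ref{prop:gap} produces formulas with at most $n(s)$ variables, for some polynomial $n(s)$. Let $t$ be the least prime with $t\ge\max\{n(s),r,t_0\}$. Let $T=T(s)=t^{r/2}$, and let $m\ge t$ be as in Lemma~\ref{lem:selector}. The first player holds $T$ instances of {\sc Sat}, after repeating one if there are fewer, and applies Proposition~\ref{prop:gap} to each.

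A resulting formula with $n_i$ variables has $5n_i/3$ clauses. Take $\lfloor m/n_i\rfloor$ copies of it on disjoint variables. Together they have between $5m/6$ and $5m/3$ clauses. Add unused variables to reach $m$ variables. Add clauses $y\vee\neg y$, at most two for each variable, to reach $2m$ clauses. The result is an $m$-formula $\varphi_i$. It is satisfiable if the $i$-th instance is satisfiable, and far from satisfiable otherwise. Apply Lemma~\ref{lem:compose} to these formulas.

\smallskip\noindent\emph{The graph.}
We use the usual reduction from {\sc Set Cover} to \CVC\ (see~\cite{DLS}), with cliques in place of pendant edges. Start with the incidence graph of the set family, and add a vertex $\rho$ adjacent to all sets. For every $u\in U\cup\{\rho\}$, add $\eta$ new vertices that form a clique with $u$. Call this graph $G$.

A cover together with $U\cup\{\rho\}$ is a solution of $G$: it is connected, and its removal leaves isolated vertices and cliques of size $\eta$. Conversely, every solution meets each of the added cliques, since they have treedepth $\eta+1$. Being connected, it contains $U\cup\{\rho\}$ and, for each element of $U$, a set containing that element. So the minimum size of a solution is $1+|U|$ plus the minimum size of a cover.

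Let $k_0=1+|U|+\nu$ and $k=2k_0$. Then $m\le k_0\le3C_0rm$, and so $\eps k_0\le\gamma m$.

\smallskip\noindent\emph{The protocol.}
The first player runs the reduction algorithm on $(G,k)$ and sends the output. The second player replies with an optimal solution of the reduced instance. The first player lifts it to a set $S$ with $\val(G,k,S)\le(1+\eps)\OPT(G,k)$, and accepts if $\val(G,k,S)\le k_0+\gamma m$.

If one of the instances is satisfiable, then $\OPT(G,k)\le k_0$, and the player accepts. Otherwise every solution has more than $k_0+\gamma m$ vertices. Since also $k+1>k_0+\gamma m$, the player rejects. The first player runs in time polynomial in $s$. As $k=\cO(t^C)$, the cost is
\[
\cO(k^{c/\eps})=\cO(t^{\eps_0/(2\eps)})=\cO(T).
\]
Proposition~\ref{prop:dvm} now gives {\sc Sat} $\in{\sf coNP/poly}$, and hence \nka.
\end{proof}

\section{Conclusions}

Unless \nka, the best possible exponent of a $(1+\eps)$-approximate kernel for \CTD\ is $\Theta(1/\eps)$ as $\eps\to0$, with constants that do not depend on $\eta$. We end with three questions.

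\begin{enumerate}
\item What is the constant in front of $1/\eps$? Our upper bound gives $6$. Our lower bound gives a small constant that depends on the constants of the PCP theorem. We have not closed this gap, even for \CVC.
\item Does {\sc Steiner Tree} with $k$ terminals have a PSAKS of size $k^{\cO(1/\eps)}$ on general weighted graphs? The graph in the proof of Theorem~\ref{thm:lower}, without the cliques and with terminals $U\cup\{\rho\}$, shows in the same way that exponent $\Omega(1/\eps)$ is needed. The scheme in~\cite{LPRS} relies on~\cite{BD} and has exponent $2^{\cO(1/\eps)}$. Our method uses Lemma~\ref{lem:connect} to reconnect the landmarks, and this step is not available in general graphs.
\item The question from~\cite{EMR} of a PSAKS for {\sc Connected $\eta$-Treewidth Deletion} is not settled here. Lemma~\ref{lem:connect} fails for treewidth as well.
\end{enumerate}

\end{document}
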